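# A short proof that the algebraic rank detects matroid realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Len proved that Cartwright's divisor on the incidence graph of a simple rank 3 matroid has algebraic rank 2 over an algebraically closed field exactly when the matroid is realizable over that field. We give a self-contained proof that uses no smoothing of curves, no specialization lemma and no Baker–Norine rank. It rests on one combinatorial observation and the cohomology of line bundles on $\mathbb P^1$. The proof also shows that, on every curve, the minimum in the definition of the algebraic rank is attained at the divisor itself.

## 1. Introduction

### Definitions

Fix an algebraically closed field $k$ and a simple matroid $M$ of rank 3. Let $E$ be its finite set of elements and $F$ its set of rank 2 flats, called simply *flats*. Thus every flat has at least two elements, two distinct elements $x,y$ lie in exactly one flat $xy$, and there are at least two flats. In particular, no flat is all of $E$.

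The matroid is *realizable* over $k$ if there are distinct lines $\ell_e\subset\mathbb P^2_k$, for $e\in E$, such that a set of these lines has a common point exactly when the corresponding elements lie in a flat. Taking $p_{xy}=\ell_x\cap\ell_y$, this is the same as giving distinct lines $\ell_e$ and points $p_f$, for $f\in F$, with

$$p_f\in\ell_e\iff e\in f. \tag{1}$$

Condition (1) forces the points $p_f$ to be distinct.

Let $G$ be the graph with vertex set $V=E\sqcup F$, all vertex weights zero, and an edge joining $e$ to $f$ whenever $e\in f$. A *divisor* on $G$ is a function $V\to\mathbb Z$. Cartwright's divisor $D=D_M$ equals $1$ on $E$ and $0$ on $F$. For $a\colon V\to\mathbb Z$, put

$$\Delta a(v)=\sum_{w\text{ adjacent to }v}\bigl(a(w)-a(v)\bigr).$$

We write $d\sim D$ if $d=D+\Delta a$ for some $a$. We write $\operatorname{val}(v)$ for the valence of $v$ and $1_v$ for its indicator function.

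Throughout, $X$ denotes a projective nodal curve over $k$ with dual graph $G$. It has a component $C_v\cong\mathbb P^1$ for each vertex and a node for each edge. A line bundle $L$ on $X$ amounts to a line bundle on each component, together with an identification of the two fibres at each node. Its *multidegree* is the divisor $v\mapsto\deg L|_{C_v}$. Put

$$h_X(d)=\max\{h^0(X,L): L\text{ has multidegree }d\}.$$

Caporaso's *algebraic rank* [Cap] is

$$r_k^{\mathrm{alg}}(D)=\max_X\ \min_{d\sim D}\ h_X(d)-1.$$

**Theorem.** *The algebraic rank $r_k^{\mathrm{alg}}(D)$ is $2$ if $M$ is realizable over $k$, and is $1$ otherwise.*

### Previous work

The equivalence between algebraic rank 2 and realizability is the main theorem of Len [Len]. His proof is the only one I know of. To pass from realizability to algebraic rank 2, it combines four results:

1. Cartwright's lifting theorem, which turns a realization into a regular semistable family over $k[[t]]$ with a rank 2 divisor specializing to $D$ [Car, §3].
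2. The specialization lemma for the algebraic rank, due to Caporaso, Len and Melo [CLM, §2].
3. Their theorem that the algebraic rank is at most the Baker–Norine rank [CLM, Theorem 4.2].
4. Cartwright's computation that $D$ has Baker–Norine rank 2 [Car, Proposition 2.2].

For the converse, Len studies a rational map from $X$ to $\mathbb P^2$. He rules out, in turn, components on which it is undefined, base points, and coinciding lines. Cartwright gives a similar argument for special fibres of families [Car, §3].

For general graphs, Barbosa, Christ and Melo proved that the algebraic rank of an effective class is attained at some effective representative [BCM, Theorem D].

### What is new

A realization immediately gives a line bundle of multidegree $D$ with three independent sections. The difficulty is to find such a bundle in each of the infinitely many multidegrees $d\sim D$. This is why the known proof smooths the curve.

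We show instead, by changing a line bundle at one component at a time, that

$$h_X(d)\ge h_X(D)\qquad\text{for every }X\text{ and every }d\sim D.$$

This is Proposition 4, and it replaces items 1 and 2. It holds whether or not $M$ is realizable, and to my knowledge it is new. A single dimension count, Proposition 2, replaces items 3 and 4 and the whole analysis of the rational map. Both propositions come from Lemma 1. We also obtain the exact value 1 in the non-realizable case, where [Len] states an upper bound.

None of the results cited above is used below. We do not reprove Cartwright's lifting theorem; the argument bypasses it.

Some ingredients are familiar. The closed sets of Section 2 are the sets at which Dhar's burning algorithm [Dh] stops, and burning arguments appear in both [Car] and [CLM]. The exact sequences in Lemma 3 are the usual ones for a reducible curve. The curve built from a realization in Section 5 is the one underlying Cartwright's construction.

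## 2. Closed sets

Call $Z\subseteq V$ *closed* if it contains every vertex $v$ that has more than $D(v)$ neighbours in $Z$. In other words, a flat with a neighbour in $Z$ lies in $Z$, and an element with two neighbours in $Z$ lies in $Z$.

**Lemma 1.** *A closed set $Z$ containing two distinct elements $x,y\in E$ is all of $V$.*

*Proof.* For any element $z\notin xy$, the flats $xz$ and $yz$ are distinct and lie in $Z$, so $z\in Z$. Fix one such $z$ and repeat the argument with the pair $x,z$. We find that $Z$ contains every element outside $xy\cap xz=\{x\}$. So $Z$ contains all elements, and hence all flats. ∎

## 3. Three sections give a realization

**Proposition 2.** *If $L$ is a line bundle of multidegree $D$ on $X$, then $h^0(X,L)\le3$. If equality holds, then $M$ is realizable over $k$.*

*Proof.* Let $H=H^0(X,L)$, and let $W_v\subseteq H$ be the space of sections vanishing identically on $C_v$. For $s\in H$, the set $Z(s)=\{v:s\in W_v\}$ is closed, because a section with more than $D(v)$ zeros on $C_v$ vanishes on $C_v$. By Lemma 1,

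$$W_x\cap W_y=0\qquad\text{for distinct elements }x,y. \tag{2}$$

For $e\in f$ we have

$$W_e\subseteq W_f\subseteq H,$$

and each inclusion has codimension at most 1. Indeed, restriction to $C_f$ embeds $H/W_f$ in $H^0(\mathbb P^1,\mathcal O)$. Restriction to $C_e$ embeds $W_f/W_e$ in the one-dimensional space of sections of $\mathcal O(1)$ that vanish at the node $C_e\cap C_f$.

Apply this to a flat $f=xy$. The subspaces $W_x$ and $W_y$ have codimension at most 1 in $W_f$, and by (2) they meet in zero. Hence $\dim W_f\le2$ and $\dim H\le3$. If $\dim H=3$, this forces $\dim W_f=2$ and $\dim W_x=\dim W_y=1$.

Assume that $\dim H=3$, and regard $H$ as the space of linear forms on a projective plane. Each $W_e$ cuts out a line $\ell_e$, and these lines are distinct by (2). Each $W_f$ cuts out a point $p_f$, and $p_f\in\ell_e$ if and only if $W_e\subseteq W_f$. This inclusion holds when $e\in f$.

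Suppose instead that $e\notin f$, and let $s\in W_e\cap W_f$. Choose $x\in f$. The closed set $Z(s)$ contains the two distinct flats $f$ and $ex$, so it contains $x$. Then $s=0$ by (2). Thus $W_e\not\subseteq W_f$, which proves (1). ∎

## 4. The minimum is attained at $D$

Fix $X$ and write $h=h_X$.

**Lemma 3.** *Let $d$ be a divisor and $v$ a vertex.*

*(i) If $d(v)\le-1$, then $h(d-\Delta1_v)\le h(d)$.*

*(ii) If $d(v)\ge\operatorname{val}(v)-1$, then $h(d+\Delta1_v)\le h(d)$.*

*Proof.* Let $C=C_v$, let $Y$ be the union of the other components, and let $N=C\cap Y$. Then $N$ consists of $\operatorname{val}(v)$ points, each of which is a smooth point of $C$ and of $Y$. Consider line bundles $P,Q$ on $X$ with

$$Q|_Y\cong P|_Y(N),\qquad Q|_C\cong P|_C(-N).$$

Either of $P,Q$ may be prescribed arbitrarily, since the other is then obtained by gluing its two required restrictions along $N$ in any way. The multidegree of $Q$ is that of $P$ plus $\Delta1_v$.

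Put $A=P|_Y$ and $B=Q|_C$. Restricting $P$ to $Y$ and $Q$ to $C$ gives exact sequences

$$0\to B\to P\to A\to0,\qquad 0\to A\to Q\to B\to0.$$

So both $h^0(P)$ and $h^0(Q)$ are at most $h^0(A)+h^0(B)$.

(i) Take any $P$ of multidegree $d-\Delta1_v$, so that $Q$ has multidegree $d$. Then $\deg B=d(v)\le-1$, so $H^0(B)=0$. Hence

$$h^0(P)\le h^0(A)=h^0(Q)\le h(d).$$

(ii) Take any $Q$ of multidegree $d+\Delta1_v$, so that $P$ has multidegree $d$. Then $\deg B=d(v)-\operatorname{val}(v)\ge-1$, so $H^1(B)=0$ because $C\cong\mathbb P^1$. Hence

$$h^0(Q)\le h^0(A)+h^0(B)=h^0(P)\le h(d).\qquad ∎$$

The two moves of Lemma 3 suffice to carry any divisor equivalent to $D$ back to $D$.

**Proposition 4.** *If $d\sim D$, then $h(d)\ge h(D)$.*

*Proof.* Write $d=D+\Delta a$. Adding a constant to $a$ does not change $d$. So we may assume that the second smallest value of $a$ on $E$, counted with multiplicity, is zero. That is:

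> (∗) At least two elements have $a\le0$, and at most one element has $a<0$.

We argue by induction on $\|a\|=\sum_{v\in V}|a(v)|$, for functions $a$ satisfying (∗). If $a=0$ there is nothing to prove. Moving a nonzero value of $a$ one step towards zero preserves (∗) and decreases $\|a\|$. So it suffices to find one such step that does not increase $h(D+\Delta a)$.

*Case 1: $\max a>0$.* The set $Z=\{w\in V:a(w)<\max a\}$ contains two elements by (∗), and it is not $V$. By Lemma 1 it is not closed. So some vertex $v$ with $a(v)=\max a$ has more than $D(v)$ neighbours at which $a$ is strictly smaller. Therefore

$$d(v)=D(v)+\Delta a(v)\le-1.$$

Replace $a$ by $a-1_v$ and apply Lemma 3(i).

*Case 2: $\min a<0$.* By (∗), the set $S=\{w\in V:a(w)=\min a\}$ contains at most one member of $E$. Choose $v\in S$, taking a flat if $S$ contains one. Since $G$ is bipartite, $v$ has at most one neighbour in $S$. At all its other neighbours $a$ is strictly larger. Therefore

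$$d(v)\ge\Delta a(v)\ge\operatorname{val}(v)-1.$$

Replace $a$ by $a+1_v$ and apply Lemma 3(ii). ∎

## 5. Proof of the theorem

By Proposition 4,

$$r_k^{\mathrm{alg}}(D)=\max_X h_X(D)-1. \tag{3}$$

By Proposition 2, this is at most 2, and it is at most 1 if $M$ is not realizable.

For the lower bounds, suppose we are given lines $\ell_e$ that span $\mathbb P^n_k$, and distinct points $p_f$ such that $p_f\in\ell_e$ whenever $e\in f$. For $n=1$ such data always exist: take $\ell_e=\mathbb P^1$ for all $e$, and any distinct points $p_f$. If $M$ is realizable, (1) provides such data with $n=2$.

Let $C_e$ be a copy of $\ell_e$. Let $C_f$ be a copy of $\mathbb P^1$ with distinct marked points $q_{f,e}$ for $e\in f$. In the disjoint union of these curves, glue $p_f\in C_e$ to $q_{f,e}\in C_f$ whenever $e\in f$. The result is a nodal curve $X$ with dual graph $G$.

Define $\varphi\colon X\to\mathbb P^n$ to be the inclusion of $\ell_e$ on $C_e$ and the constant map to $p_f$ on $C_f$. These maps agree at the nodes, and $\varphi^*\mathcal O(1)$ has multidegree $D$. No nonzero linear form vanishes on all the lines $\ell_e$, so $h^0(X,\varphi^*\mathcal O(1))\ge n+1$. By (3), $r_k^{\mathrm{alg}}(D)\ge n$. ∎

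**Remark.** The *uniform algebraic rank* of [BCM] is $\min_{d\sim D}\max_X h_X(d)-1$. By definition it lies between the two sides of (3), so the theorem holds for it as well.
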